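\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}

\title{\bf Frobenius nonclassical Fermat and trinomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For trinomial curves in characteristic $p>3s^2$, we determine the order sequence and the Frobenius order sequence with respect to the plane curves of any degree $s$. In particular, we list the Fermat curves that are Frobenius nonclassical for this linear system, which had been done only for $s\le 3$. The method also gives a classicality criterion for the curves $f(x^n,y^{n'})=0$.

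\vspace{0.5cm}
\noindent
MSC2020 Subject Classification Numbers: Primary 11G20, 14H55; Secondary 14G15, 14M25.
\end{abstract}

\section{Introduction}

Let $X$ be an absolutely irreducible plane curve of degree $n$ and genus $g$ over a finite field $\F_q$ of characteristic $p$. For $1\le s<n$, let $\Sigma_s$ be the linear system of all plane curves of degree $s$, and let $M=s(s+3)/2$ be its dimension. At a general point of $X$, the members of $\Sigma_s$ meet $X$ with $M+1$ different multiplicities $\varepsilon_0<\dots<\varepsilon_M$. These form the {\em order sequence} of $X$, and $X$ is {\em classical} for $\Sigma_s$ when $\varepsilon_i=i$ for all $i$. The Frobenius map selects a subsequence $\nu_0<\dots<\nu_{M-1}$, the {\em Frobenius order sequence}, and $X$ is {\em Frobenius classical} when $\nu_i=i$ for all $i$.

Order sequences in positive characteristic go back to F.~K.~Schmidt \cite{Sch}. Their arithmetic interest comes from the theorem of St\"ohr and Voloch \cite{SV}, which bounds the number of rational places of $X$ by
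\begin{equation}\label{SVbound}
N_q(X)\le \frac{(\nu_1+\dots+\nu_{M-1})(2g-2)+(q+M)sn}{M}.
\end{equation}
This is often stronger than the Hasse--Weil bound, and it has applications to Waring's problem and to finite geometry (see \cite{GV2}, \cite{HKT}). For a smooth Frobenius classical curve, the best choice of $s$ grows like $(q/n)^{1/3}$. So one wants to know the $\nu_i$ for every $s$, and computing them is the main difficulty in applying \eqref{SVbound}.

The basic test case is the Fermat curve $\alpha x^n+\beta y^n=1$. In 1987 and 1988, Garcia and Voloch \cite{GV1}, \cite{GV2} found the nonclassical and the Frobenius nonclassical Fermat curves for $s\le 2$. In 2017, Arakelian and Borges \cite{AB2} added a missing case for conics, settled $s=3$, and put forward the problem for general $s$. Other families have been treated for lines and conics (e.g. \cite{Ga}, \cite{AG}, \cite{AGO}, \cite{AB1}), and in 2026 Arakelian and Rodrigues \cite{AR} solved the case $s=2$ for the generalized Fermat curves $\alpha x^n+\beta y^{n'}=1$. For arbitrary $s$, a family of Frobenius nonclassical curves is constructed in \cite{AB1}. It is also known that if $p>M$, a nonclassical Fermat curve must satisfy
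$$p\ \Big|\ \prod_{i=1}^{s}\prod_{j=-s}^{s-i}(in+j).$$
This condition is not sufficient, already for $s=3$ \cite[Section 3]{AB2}.

In this paper we solve the problem for all $s$ in characteristic $p>3s^2$. The solution comes from our main result, Theorem \ref{main}, which deals with any trinomial curve whose three exponents are not collinear modulo $p$, and with the linear system of any lattice polygon. It says that the curve is nonclassical exactly when its exponents are congruent modulo $p$ to rational exponents that define a curve of the linear system. It also gives the whole order sequence. The Frobenius order sequence is then found in Lemma \ref{omit} and Theorem \ref{frob}.

For Fermat curves the answer is as follows. Given coprime integers $a>0$ and $b\neq0$, set
\begin{equation}\label{height}
d(a/b)=\begin{cases} ab,&\text{ if } b>0,\\ 2a|b|,&\text{ if } b<0.\end{cases}
\end{equation}
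The Fermat curve of degree $n$ is nonclassical for $\Sigma_s$ if and only if $n\equiv a/b \pmod p$ for some fraction with $d(a/b)\le s$. If $d(a/b)<s$, it is always Frobenius nonclassical. If $d(a/b)=s$, it is Frobenius nonclassical precisely when
$$n=\frac ab\cdot\frac{q-1}{p^r-1}\ \text{ with }\ \alpha^b,\beta^b\in\F_{p^r}\subsetneq\F_q,
\qquad\text{or}\qquad n=-\frac ab\,(q-1)\ \text{ with }\ \zeta\alpha+\zeta'\beta=1$$
for some $|b|$-th roots of unity $\zeta,\zeta'$.

Our hypothesis $p>3s^2$ has the same order of magnitude as the customary hypothesis $p>M$. The primes between $M$ and $3s^2$ are not covered here, and an example in \cite{AB2} shows that the classification can fail for them (see Remark \ref{eleven}).

We also consider the inverse images of an arbitrary plane curve under monomial maps, which include the families of \cite{AB1} and \cite{AR}. For these we prove a similar criterion for classicality, under a larger polynomial bound on $p$.

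The proofs in \cite{AB2} and \cite{AR} list the possible congruences and examine them one at a time. We show instead that a curve of small degree having contact at least $p$ with $X$ satisfies the same differential equation as $X$, and we read off the congruence from residues. Bounding a contact by means of a differential equation is a familiar idea from multiplicity estimates (e.g. \cite{BM}). In the converse direction, we follow \cite{AB1}, \cite{AB2} in writing down an osculating curve and applying B\'ezout's theorem.

Section \ref{prelim} fixes the notation and states the results that we quote. Theorem \ref{main} is proved in Section \ref{secmain}, and Section \ref{secfrob} treats the Frobenius orders. Inverse images of other curves are discussed in Section \ref{secgen}. The last section specializes to Fermat curves and counts their rational points.

\section{Notation and Preliminaries}\label{prelim}

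Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. We work in the torus $T=\mathbb G_m^2$, with coordinates $z=(z_1,z_2)$. For a row vector $m\in\Z^2$ we write $z^m=z_1^{m_1}z_2^{m_2}$. For an integer matrix $A$ with rows $a_1,a_2$ we write $z^A=(z^{a_1},z^{a_2})$, so that $(z^A)^m=z^{mA}$. The column vector with entries $dz_1/z_1$ and $dz_2/z_2$ is denoted by $\dlog z$.

Throughout, $\Delta$ is a two-dimensional convex lattice polygon, and
$$V=\vol(\Delta):=2\,{\rm Area}(\Delta),\qquad M=\#(\Delta\cap\Z^2)-1.$$
A set {\em fits in} $\Delta$ if some translate of it by a vector of $\Z^2$ lies in $\Delta$. The system $\Sigma_s$ corresponds to the triangle $\Delta_s$ with vertices $(0,0),(s,0),(0,s)$, for which $V=s^2$. A curve in $T$ has degree at most $s$ if and only if its Newton polygon fits in $\Delta_s$. Recall that the Newton polygon of a product is the sum of the Newton polygons of the factors.

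Let $X\subset T$ be an irreducible curve whose Newton polygon does not fit in $\Delta$. Let $K=k(x,y)$ be its function field, $\Omega$ an algebraic closure of $K$, and $P=(x,y)\in T(\Omega)$ its generic point. The functions $P^m$, $m\in\Delta\cap\Z^2$, define a linear series of dimension $M$ on $X$. Let $D^{(i)}$ be the Hasse derivatives with respect to a separating element of $K$. The branch of $X$ at $P$ is parametrized by $P(h)=\sum_i D^{(i)}(P)\,h^i$, and for a Laurent polynomial $F$ over $\Omega$ we put
$$\ord_XF=\ord_hF(P(h)).$$
The orders $\varepsilon_0<\dots<\varepsilon_M$ of $X$ for $\Delta$ are the values of $\ord_X$ on the nonzero $F$ with support in $\Delta$. We will use the following results, which hold for any linear series: \cite[Corollary 1.9]{SV}, \cite[Theorem 1]{GV1} and \cite[Proposition 2.1]{SV}.

\begin{theorem}[St\"ohr--Voloch, Garcia--Voloch]\label{known}\hfill
\begin{enumerate}[\rm(i)]
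\item If $\varepsilon<p$ is an order, then so are $0,1,\dots,\varepsilon-1$.
\item If $p>M$, then $X$ is nonclassical if and only if the functions $P^m$ are linearly dependent over $K^p$.
\item Let $X$ be defined over $\F_q$, and let $I$ be the least index such that the vector $(P^{qm})_m$ is a linear combination of the vectors $(D^{(\varepsilon_i)}P^m)_m$, $i\le I$. The Frobenius orders are the $\varepsilon_i$ with $i\neq I$.
\end{enumerate}
\end{theorem}

By duality, $I$ is also the least index such that every $F$ with support in $\Delta$ and $\ord_XF>\varepsilon_I$ vanishes at $P^q=(x^q,y^q)$.

Now let $Z\subset T$ be an irreducible curve over an algebraically closed field, with two-dimensional Newton polygon $\Pi$. For a place $R$ of its function field, let $v(R)$ be the column vector with entries $\ord_Rz_1$ and $\ord_Rz_2$. Put
$$S(Z)=\{R\mid v(R)\neq0\},\qquad \chi(Z)=2g(Z)-2+\#S(Z).$$
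For an edge $E$ of $\Pi$, let $\ell_E$ be its lattice length and $n_E$ its primitive inner normal, written as a column.

\begin{theorem}[Newton, Baker, Kouchnirenko]\label{toric}\hfill
\begin{enumerate}[\rm(i)]
\item Every nonzero $v(R)$ is a positive multiple of some $n_E$. For each $E$, the sum of the $v(R)$ that are positive multiples of $n_E$ is $\ell_En_E$.
\item $\chi(Z)\le\vol(\Pi)$.
\item If $\Pi$ and the Newton polygon of $F$ both fit in $\Delta$, and $F$ does not vanish identically on $Z$, then $F$ has at most $V$ zeros at the places outside $S(Z)$, counted with multiplicity.
\end{enumerate}
\end{theorem}

These statements hold in every characteristic. Item (i) describes how $Z$ meets the boundary of the toric surface of $\Pi$ (see \cite{Fu}). Item (ii) follows from (i), Pick's formula, and Baker's bound on $g(Z)$ by the number of interior lattice points of $\Pi$ (see \cite{Be}). In (iii), the number of zeros is at most $-\sum_E\ell_E\min_{m\in\Delta}mn_E$ by (i). This is the normalized mixed area of $\Pi$ and $\Delta$, which is at most $V$ by monotonicity.

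Finally, by a {\em trinomial curve} we mean a curve
\begin{equation}\label{tri}
X:\ \alpha z^{a_1}+\beta z^{a_2}=1,\qquad \alpha,\beta\in k^*,\quad p\nmid\det A,
\end{equation}
where $A$ is the integer matrix with rows $a_1,a_2$. For such a curve we set $\gamma=(\alpha,\beta)$ and $t=\alpha P^{a_1}$. Thus
\begin{equation}\label{basic}
\gamma\cdot P^A=(t,1-t),\qquad A\dlog P=\Big(\frac{dt}{t},\frac{dt}{t-1}\Big)^{\top}.
\end{equation}

\section{Main result}\label{secmain}

The goal of this section is Theorem \ref{main}. Several congruences modulo $p$ will be turned into equalities by means of the following estimates.

\begin{remark}\label{facts}
Let $Z$ be as in Theorem \ref{toric}, and assume that $\Pi$ fits in $\Delta$. For an edge $E$, let $w_E=\max_{m\in\Pi}mn_E-\min_{m\in\Pi}mn_E$.
\begin{enumerate}[(i)]
\item $\ell_Ew_E\le V$, because $\Pi$ contains a triangle with base $E$ and lattice height $w_E$. For the same reason, every lattice segment in $\Delta$ has lattice length at most $V$.
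\item $|\det(v(R),v(R'))|\le V$ for all places $R,R'$. Indeed, $\ell_{E'}|\det(n_E,n_{E'})|$ is the variation of $m\mapsto mn_E$ along the edge $E'$, so it is at most $w_E$.
\item If $m\in\Z^2$ is primitive and $mn_E=0$, then the function $z^m$ has degree $w_E$ on $Z$. Indeed, $\sum_R|m\,v(R)|=\sum_{E'}\ell_{E'}|\det(n_E,n_{E'})|=2w_E$.
\item $M\le V+1$, by Pick's formula. In particular, $p>3V$ implies $p>M$.
\end{enumerate}
\end{remark}

We need to make sense of the curve $z^{b_1}+z^{b_2}=1$ when $b_1,b_2$ are the rows of a rational matrix $B\in\GL_2(\Z_{(p)})$. Define
$$\Lambda_B=\{m\in\Z^2\mid mB\in\Z^2\},\qquad \delta_B=[\Z^2:\Lambda_BB],$$
$$H_B=\{(z,w)\in T\times T\mid z^{mB}=w^m\text{ for all }m\in\Lambda_B\},$$
$$Z_B=\{z\in T\mid (z,(u,1-u))\in H_B\text{ for some }u\neq0,1\}.$$
The character group of $H_B$ is the lattice $\Z^2+\Z^2B$. Hence $H_B$ is a torus, and its two projections to $T$ are isogenies of degree prime to $p$. The second one has degree $\delta_B$. We also set
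$$f_0=(1,0)^\top,\qquad f_1=(0,1)^\top,\qquad f_\infty=(-1,-1)^\top,$$
so that $f_i$ records the orders of $u$ and $1-u$ at $u=i$.

\begin{lemma}\label{ZB}
The curve $Z_B$ is irreducible, and $u$ is a separating function of degree $\delta_B$ on it. For every place $R$,
\begin{equation}\label{val}
Bv(R)=\big(\ord_Ru,\ \ord_R(1-u)\big)^\top.
\end{equation}
The Newton polygon $\Pi_B$ of $Z_B$ is a triangle whose three vectors $\ell_En_E$ are $\delta_BB^{-1}f_i$, $i=0,1,\infty$.
\end{lemma}

\begin{proof}
Let $W\subset H_B$ be the inverse image of the line $w_1+w_2=1$. The $\delta_B$-th power map of $T$ factors through the second projection $H_B\to T$. So $W$ is an image of the Fermat curve of degree $\delta_B$, and both $W$ and its image $Z_B$ are irreducible. On $W$, the entries of $B\dlog z$ are $\omega_1=du/u$ and $\omega_2=du/(u-1)$. Therefore
\begin{equation}\label{gauss}
u=\frac{\omega_2}{\omega_2-\omega_1}
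\end{equation}
is a function on $Z_B$, and $W\to Z_B$ is birational. The equations of $H_B$ give \eqref{val}. Summing \eqref{val} over the places above $u=i$ and using Theorem \ref{toric}(i), we get the last assertion.
\end{proof}

Up to a projective transformation, \eqref{gauss} is the logarithmic Gauss map of \cite{Ka}.

The trinomial curve \eqref{tri} is a translate of $Z_A$. So it is irreducible, and $t$ is separating. We take Hasse derivatives with respect to $t$, and put
$$\xi(h)=\Big(1+\frac ht,\ 1+\frac h{t-1}\Big).$$
Power series with constant term $1$ can be raised to exponents in $\Z_{(p)}$, and \eqref{basic} gives $P(h)=P\cdot\xi(h)^{A^{-1}}$.

Given $B$, choose $z_0\in T(\Omega)$ with $(z_0,(t,1-t))\in H_B$. This is a generic point of $Z_B$. We denote by $Z_{B,P}$ the translate $(P/z_0)\cdot Z_B$. Explicitly, $z\in Z_{B,P}$ if and only if there is $u\in\Omega\setminus\{0,1\}$ with
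\begin{equation}\label{ZBP}
(z/P)^{mB}=\Big(\frac ut,\frac{1-u}{1-t}\Big)^m\quad\text{ for all }m\in\Lambda_B.
\end{equation}
The curve $Z_{B,P}$ is smooth at $P$, and its branch there is $\widetilde P(h)=P\cdot\xi(h)^{B^{-1}}$.

\begin{lemma}\label{contact}
Suppose that $B\equiv A\pmod p$ and $B\neq A$. Let $\pi$ be the largest power of $p$ dividing all entries of $A-B$, and let $G=0$ be an irreducible equation of $Z_{B,P}$. Then $P(h)\equiv\widetilde P(h)\pmod{h^\pi}$ and $\ord_XG=\pi$.
\end{lemma}

\begin{proof}
Write $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}=\pi\Gamma$, where $\Gamma\not\equiv0\pmod p$. Then
$$P(h)/\widetilde P(h)=\xi(h)^{\pi\Gamma}\equiv(1+c_1h^\pi,\ 1+c_2h^\pi)\pmod{h^{2\pi}},$$
where $c=\Gamma\,(t^{-\pi},(t-1)^{-\pi})^\top$ is a nonzero vector with entries in $K^p$. Let $\nabla\neq0$ be the value at $P$ of the row vector $(z_1\partial G/\partial z_1,\,z_2\partial G/\partial z_2)$. From $G(\widetilde P(h))=0$ we obtain
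$$G(P(h))\equiv(\nabla c)\,h^\pi \pmod{h^{\pi+1}}\qquad\text{and}\qquad \nabla B^{-1}\Big(\frac1t,\frac1{t-1}\Big)^\top=0.$$
If $\nabla c=0$, then $Bc$ is proportional to $(1/t,1/(t-1))^\top$. This is impossible, because $(t-1)/t\notin K^p$.
\end{proof}

The next lemma is not restricted to trinomial curves.

\begin{lemma}\label{osc}
Let $X\subset T$ be an irreducible curve that is nonclassical for $\Delta$, where $p>3V$. Assume that $dx/x$ and $dy/y$ are linearly independent over $\F_p$. Then there is an absolutely irreducible curve $Z$ defined over $K^p$, having $P$ as a smooth point, whose Newton polygon is two-dimensional and fits in $\Delta$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(ii), there is a nonzero $F$ over $K^p$, with support in $\Delta$, such that $F(P)=0$. Choose it with the fewest terms, and let $m\neq m'$ be two of its exponents. By Remark \ref{facts}(i), $m_i\not\equiv m_i'\pmod p$ for some $i$. Then $z_i\,\partial F/\partial z_i-m_iF$ is nonzero and has fewer terms than $F$. Hence $\partial F/\partial z_i$ does not vanish at $P$.

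Replace $F$ by its $K^p$-irreducible factor vanishing at $P$. Its Newton polygon fits in $\Delta$, and it is still smooth at $P$. The group ${\rm Aut}(\Omega/K^p)$ permutes the irreducible factors of $F$ over $\Omega$ transitively. It fixes $P$, since $K/K^p$ is purely inseparable. Thus all the factors vanish at $P$, and smoothness shows that there is only one, with multiplicity one.

If the Newton polygon of $F$ were a segment, $F$ would be a monomial times $z^m-c$, with $m$ primitive and $c\in K^p$. This would give $m\dlog P=0$, against the assumption.
\end{proof}

Keep this curve $Z:F=0$, and assume by symmetry that $\partial F/\partial z_2$ does not vanish at $P$. Then $dx\ne0$, since otherwise $F(P)=0$ would give $dy=0$ as well. Let $\cO$ be the ring of functions on $Z$ of the form $F_1/F_2$, with $F_1,F_2$ defined over $K^p$ and $F_2(P)\neq0$. The {\em value} of $\varphi\in\cO$ is $\varphi(P)\in K$. The value of the differential $\varphi\,dz_1$ is the differential $\varphi(P)\,dx$ of $K$.

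\begin{lemma}\label{value}
If $\varphi\in\cO$, then $d\varphi\in\cO\,dz_1$, and the value of $d\varphi$ is $d(\varphi(P))$. An element of $\cO$ or of $\cO\,dz_1$ with value zero vanishes to order at least $p$ at the point $P$ of $Z$ over $\Omega$.
\end{lemma}

\begin{proof}
The derivation $d/dz_1$ of $Z$ is given by
$$\frac{\partial}{\partial z_1}-\frac{\partial F/\partial z_1}{\partial F/\partial z_2}\,\frac{\partial}{\partial z_2},$$
so it preserves $\cO$. Since $d/dx$ kills the coefficients of $F$ and $\varphi$, the chain rule gives $(d\varphi/dz_1)(P)=d(\varphi(P))/dx$. In particular, if $\varphi(P)=0$, then all the iterated derivatives of $\varphi$ vanish at $P$. As $z_1-x$ is a local parameter at $P$, the first $p$ Taylor coefficients of $\varphi$ are zero.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be the trinomial curve \eqref{tri}, let $\Delta$ be a lattice polygon in which $\Pi_A$ does not fit, and assume $p>3\vol(\Delta)$. Then $X$ is nonclassical for $\Delta$ if and only if there is $B\in\GL_2(\Z_{(p)})$ such that
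\begin{equation}\label{cond}
B\equiv A\pmod p\qquad\text{and}\qquad\Pi_B\text{ fits in }\Delta.
\end{equation}
In this case $B$ is unique, and the orders of $X$ are the integers
\begin{equation}\label{orders}
j\pi+i,\qquad j\ge0,\quad 0\le i<\mu_j-\mu_{j+1},
\end{equation}
where $\pi$ is the largest power of $p$ dividing $A-B$, and $\mu_j=\#\{m\in\Z^2\mid m+j\Pi_B\subset\Delta\}$.
\end{theorem}

\begin{proof}
Suppose that $X$ is nonclassical. By \eqref{basic}, Lemma \ref{osc} applies. Let $Z$ be the curve it provides, regarded over $\Omega$, and write $S=S(Z)$ and $\chi=\chi(Z)\le V$. In the first three steps we prove that $Z$ is a translate of some $Z_B$ with $B\equiv A\pmod p$.

\medskip\noindent{\em Step 1: the differential equation.}
Let $\omega_1,\omega_2$ be the entries of $A\dlog z$ on $Z$. By \eqref{basic}, their values are $dt/t$ and $dt/(t-1)$. Define $u$ by \eqref{gauss}. It is a unit of $\cO$ with value $t$, and it is nonconstant because $du$ has value $dt\neq0$. The forms $\omega_i$ have at most simple poles, all in $S$. So $u$ is a ratio of two sections of a line bundle of degree $\chi$, and
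$$\deg u\le\chi.$$
The form $\theta=\omega_1-du/u$ has value zero. By Lemma \ref{value}, it vanishes to order at least $p$ at $P$. On the other hand, its poles are simple, and there are at most $\#S+2\deg u$ of them. If $\theta\neq0$, its number of zeros is therefore at most
$$2g(Z)-2+\#S+2\deg u\le3\chi<p.$$
Hence $\theta=0$. Since $\omega_2=u\,\omega_1/(u-1)$, we have on $Z$
\begin{equation}\label{ode}
A\dlog z=\Big(\frac{du}u,\frac{du}{u-1}\Big)^\top.
\end{equation}

\noindent{\em Step 2: residues.}
Let $e_R$ be the ramification index of $u$ at a place $R$, so that $1\le e_R\le V<p$. Taking residues in \eqref{ode}, we find
\begin{equation}\label{res}
Av(R)\equiv e_Rf_i\pmod p\qquad\text{if }u(R)=i\in\{0,1,\infty\},
\end{equation}
and $v(R)\equiv0\pmod p$ at all other places. A nonzero $v(R)$ is a primitive vector times an integer between $1$ and $V$. Thus $S=u^{-1}\{0,1,\infty\}$.

Fix $i\in\{0,1,\infty\}$. We claim that $v(R)/e_R$ is the same vector for all $R$ above $i$. For two such places, $\det(v(R),v(R'))$ is divisible by $p$, and so it is zero by Remark \ref{facts}(ii). Hence there is an edge $E$ such that $v(R)=c_Rn_E$, with $c_R\in\Z$, for all $R$ above $i$. Remark \ref{facts}(i), applied to the edge with inner normal $n_E$ or $-n_E$, gives
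$$|c_R|\,w_E\le V.$$
Next we bound $e_R$. Take a primitive $m$ with $mn_E=0$, and let $\lambda\in\F_p^2\setminus\{0\}$ be the reduction of $mA^{-1}$. By \eqref{ode}, $d(z^m)/z^m$ is the pullback of the form
$$\lambda_1\frac{du}u+\lambda_2\frac{du}{u-1}$$
on the $u$-line. The residue of this form at $i$ is $\lambda f_i$, which is zero by \eqref{res}. So the form is regular at $i$. Being nonzero with at most two simple poles, it has no zeros. Since $u$ is tamely ramified, $d(z^m)/z^m$ has order $e_R-1$ at $R$. Now $z^m$ is a unit at $R$, and by Remark \ref{facts}(iii) the order $l$ of $z^m-z^m(R)$ at $R$ satisfies $1\le l\le w_E<p$. So $d(z^m)/z^m$ also has order $l-1$ at $R$, and
$$e_R=l\le w_E.$$
For $R,R'$ above $i$, the integer $c_Re_{R'}-c_{R'}e_R$ is divisible by $p$, by \eqref{res}. The last two displayed bounds show that its absolute value is at most $2V$. Hence it is zero, which proves the claim.

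\medskip\noindent{\em Step 3: the matrix $B$.}
Let $v_i\in\Z_{(p)}^2$ be the common value of $v(R)/e_R$ above $i$. Then $Av_i\equiv f_i\pmod p$. From $\sum_Rv(R)=0$ we get $v_0+v_1+v_\infty=0$. Let $B$ be the inverse of the matrix with columns $v_0,v_1$. Then $B\in\GL_2(\Z_{(p)})$, $B\equiv A\pmod p$, and \eqref{val} holds at every place of $Z$. Therefore, for $m\in\Lambda_B$, the function $z^{mB}/(u,1-u)^m$ is a nonzero constant. These constants define a homomorphism $\Lambda_BB\to\Omega^*$. It extends to $\Z^2$, because $\Omega^*$ is divisible, and so it is given by a point $c\in T(\Omega)$. We conclude that $Z=c\cdot Z_B$, and \eqref{cond} holds.

\medskip\noindent{\em Step 4: the orders.}
Conversely, let $B$ satisfy \eqref{cond}. Then $B\ne A$. Let $G$ be an equation of $Z_{B,P}$ with Newton polygon $\Pi_B$. Let $L_j$ be the $\Omega$-span of the monomials $z^m$ with $m+j\Pi_B\subset\Delta$. We have $\dim L_j=\mu_j$, and the multiples of $G$ in $L_j$ form the subspace $GL_{j+1}$. So the restriction of $L_j$ to $Z_{B,P}$ has dimension $\mu_j-\mu_{j+1}$. This is positive whenever $\mu_j>0$, since $G$ divides no monomial.

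By Theorem \ref{toric}(iii), the nonzero restrictions vanish at $P$ to order at most $V<p$. Translation by $P/z_0$ preserves $L_j$ and takes the generic point $z_0$ of $Z_B$ to $P$. Hence these vanishing orders are the orders of a linear series on $Z_B$. By Theorem \ref{known}(i), they are the integers $i$ with $0\le i<\mu_j-\mu_{j+1}$. If $F\in L_j$ has order $i$ on $Z_{B,P}$, then Lemma \ref{contact} gives
$$\ord_XF=i\qquad\text{and}\qquad\ord_X(G^jF)=j\pi+i.$$
Since $G^jF\in L_0$, the integers \eqref{orders} are orders of $X$. They are distinct, and there are $\mu_0=M+1$ of them, so there are no others. One of them is $\pi>M$, and thus $X$ is nonclassical.

\medskip\noindent{\em Step 5: uniqueness.}
Let $B'$ also satisfy \eqref{cond}. By Lemma \ref{contact}, the equation of $Z_{B',P}$ vanishes on $Z_{B,P}$ to order at least $p>V$ at $P$. So the two curves coincide, by Theorem \ref{toric}(iii). The function \eqref{gauss} on this curve is the same for $B$ and $B'$, because $B\equiv B'\pmod p$. Now \eqref{val} gives $Bv(R)=B'v(R)$ for all $R$, and $B=B'$.
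\end{proof}

The proof shows that $\delta_B=\deg u\le V$, and the columns of $\delta_BB^{-1}$ are, up to a quarter turn, edges of a lattice triangle in $\Delta$. So $B$ belongs to a finite list that depends only on $\Delta$. For $\Delta=\Delta_s$, the theorem reads as follows.

\begin{cor}\label{plane}
Let $X$ be a trinomial curve of degree greater than $s$, and let $p>3s^2$. Then $X$ is nonclassical for $\Sigma_s$ if and only if $A\equiv B\pmod p$ for some $B$ such that $Z_B$ has degree $d\le s$. Its orders are then given by \eqref{orders}, with $\mu_j=\binom{s-jd+2}{2}$ for $jd\le s$, and $\mu_j=0$ otherwise.
\end{cor}

\section{Trinomial curves over $\F_q$}\label{secfrob}

In this section $k=\overline{\F}_q$, and $X$ is defined over $\F_q$. The bound \eqref{SVbound} leads to the following question.

\medskip\noindent
{\bf Question 1.} Which trinomial curves are Frobenius nonclassical for $\Sigma_s$, and what are their Frobenius orders?

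\medskip
For $s\ge2$, the curves in question had been characterized in the following cases.
\begin{enumerate}[\rm 1.]
\item Fermat curves, with $s=2$ and $p>5$ (\cite{GV2}, completed in \cite{AB2}).
\item Fermat curves, with $s=3$ and $p>11$ \cite{AB2}.
\item The curves $\alpha x^n+\beta y^{n'}=1$, with $s=2$ and $p>5$ \cite{AR}.
\end{enumerate}
We answer Question 1 in the generality of Theorem \ref{main}. The first lemma is a standard argument (cf. \cite{HV}, \cite[Remark 8.52]{HKT}), valid for any curve and any linearly independent set of monomials.

\begin{lemma}\label{standard}
Let $I$ be as in Theorem \ref{known}(iii). If $I<M$, then we cannot have $\varepsilon_{I+1}=I+1<p$. In particular, if $X$ is classical and $p>M$, then $I=M$ and $X$ is Frobenius classical.
\end{lemma}

\begin{proof}
Otherwise $(P^{qm})_m=\sum_{i\le I}c_i\,(D^{(i)}P^m)_m$, with $c_i\in K$ and $c_I\neq0$. Apply $D^{(1)}$, which kills the left side. We obtain a linear relation among the vectors $(D^{(i)}P^m)_m$, $i\le I+1$, whose last coefficient is $(I+1)c_I\neq0$. This contradicts $\varepsilon_{I+1}=I+1$.
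\end{proof}

\begin{lemma}\label{omit}
Under the hypotheses of Theorem \ref{main}, let $B$ satisfy \eqref{cond}. The Frobenius orders of $X$ are obtained from \eqref{orders} by omitting $\mu_0-\mu_1-1$ if $P^q\in Z_{B,P}$, and by omitting the largest order if $P^q\notin Z_{B,P}$.
\end{lemma}

\begin{proof}
We use the notation of Step 4 above. Put $\rho=\mu_0-\mu_1$, so that $\varepsilon_i=i$ for $i<\rho$. The elements of $L_0$ of order greater than $\rho-1$ are those of $GL_1$. If $G(P^q)=0$, this gives $I\le\rho-1$, and Lemma \ref{standard} gives $I=\rho-1$.

Assume $G(P^q)\neq0$, and let $J$ be the largest index with $\mu_J>0$. The orders of $L_J$ on $X$ are $0,\dots,\mu_J-1$. Let $F\in L_J$ have order $\mu_J-1$; it is unique up to a scalar. Then $F(P^q)\neq0$. Indeed, $F$ is a monomial if $\mu_J=1$, and otherwise we apply Lemma \ref{standard} to the monomials of $L_J$. Thus $G^JF$ has order $\varepsilon_M$ and does not vanish at $P^q$. Hence $I=M$.
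\end{proof}

It remains to decide when $P^q\in Z_{B,P}$. Let $\sigma$ range over the six automorphisms of the $t$-line that permute $0,1,\infty$. Define $\eta_\sigma\in\{\pm1\}^2$ and $U_\sigma\in\GL_2(\Z)$ by
$$(\sigma(t),1-\sigma(t))=\eta_\sigma\cdot(t,1-t)^{U_\sigma}.$$
For example, $\sigma(t)=1/t$ gives $\eta_\sigma=(1,-1)$, and $U_\sigma$ has rows $(-1,0)$ and $(-1,1)$. The matrix $U_\sigma$ is scalar only when $\sigma$ is the identity.

\begin{lemma}\label{unit}
Let $u\in\Omega\setminus k$. Suppose that $u^N$ and $(1-u)^N$ belong to the group $k^*\,t^{\Z}(1-t)^{\Z}$ for some $N$ prime to $p$. Then $u=\sigma(t)^{p^r}$ for some $\sigma$ and some $r\ge0$.
\end{lemma}

\begin{proof}
Both $u$ and $1-u$ lie in the Kummer extension $k(t^{1/N},(1-t)^{1/N})$ of $k(t)$, and they are eigenvectors for its Galois group. The extension is the direct sum of its eigenspaces, and $u+(1-u)=1$. So both lie in the invariant eigenspace $k(t)$. Write $u=u_0^{p^r}$, with $u_0\in k(t)$ separating of degree $d$. Since $u_0^{-1}\{0,1,\infty\}\subset\{0,1,\infty\}$, the Riemann--Hurwitz formula gives $2d-2\ge3d-3$. Hence $d=1$, and $u_0$ permutes $0,1,\infty$.
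\end{proof}

\begin{theorem}\label{frob}
Under the hypotheses of Theorem \ref{main}, let $\alpha,\beta\in\F_q$. Then $X$ is Frobenius nonclassical for $\Delta$ if and only if there is a matrix $B$ satisfying \eqref{cond} and at least one of the following conditions:
\begin{enumerate}[\rm(i)]
\item $\mu_1\ge2$;
\item $A=(1-q)B$, and there is $u\in k\setminus\{0,1\}$ with $\gamma^m=(u,1-u)^m$ for all $m\in\Lambda_B$;
\item for some $\sigma$ and some $r\ge1$, we have $A+(q-1)B=p^rU_\sigma A$ and $\gamma^m=\eta_\sigma^m\,\gamma^{p^rmU_\sigma}$ for all $m\in\Lambda_B$.
\end{enumerate}
Moreover, $P^q\in Z_{B,P}$ if and only if {\rm(ii)} or {\rm(iii)} holds.
\end{theorem}

\begin{proof}
If there is no $B$ satisfying \eqref{cond}, then $X$ is Frobenius classical by Theorem \ref{main} and Lemma \ref{standard}. Assume that $B$ exists. Exactly $\mu_1$ orders are at least $\pi$. By Lemma \ref{omit}, $X$ is Frobenius classical if and only if $\mu_1=1$ and $P^q\notin Z_{B,P}$. So it suffices to prove the last assertion.

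By \eqref{basic} and \eqref{ZBP}, $P^q\in Z_{B,P}$ if and only if there is $u\in\Omega\setminus\{0,1\}$ such that
\begin{equation}\label{key}
(u,1-u)^m=\gamma^m\,P^{m(A+(q-1)B)}\quad\text{ for all }m\in\Lambda_B.
\end{equation}
No nontrivial monomial is constant on $X$. Hence \eqref{key} has a solution $u\in k$ exactly when (ii) holds.

Now let $u\notin k$ be a solution. Choose $N$ prime to $p$ so that $NB$ and $NBA^{-1}$ are integer matrices. Taking $m=(N,0)$ and $m=(0,N)$ in \eqref{key}, we see that Lemma \ref{unit} applies, so $u=\sigma(t)^{p^r}$. For any $u$ of this form,
$$(u,1-u)^m=\eta_\sigma^m\,\gamma^{p^rmU_\sigma}\,P^{p^rmU_\sigma A},$$
and \eqref{key} is equivalent to the two identities in (iii). The first of them forces $r\ge1$, because $A+(q-1)B\equiv0\pmod p$.
\end{proof}

\begin{remark}
Nontrivial $\sigma$ do occur. Take $\Delta=\Delta_1$, $q=p^{2r}$, $\sigma(t)=1-t$, and let $B$ be the identity. Then (iii) gives the Hermitian curve $\alpha xy^{p^r}+\alpha^{p^r}x^{p^r}y=1$.
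\end{remark}

\section{Kummer covers of other curves}\label{secgen}

A trinomial curve is the inverse image of a line under the map $z\mapsto z^A$. We now replace the line by any irreducible curve $C\subset T$, with coordinates $w=(w_1,w_2)$, of degree $c$ and with two-dimensional Newton polygon. For $B\in\GL_2(\Z_{(p)})$, put
$$C_B=\{z\in T\mid (z,w)\in H_B\text{ for some }w\in C\}.$$
The kernel of the second projection $H_B\to T$ acts transitively on the components of the inverse image of $C$. So the components of $C_B$ are translates of each other, and they have the same degree.

\begin{theorem}\label{general}
Let $A$ be an integer matrix with $p\nmid\det A$, and let $X$ be a component of $C_A=\{z\mid z^A\in C\}$ of degree greater than $s$. Assume $p>6c^5s^5$. Then $X$ is nonclassical for $\Sigma_s$ if and only if there is $B\in\GL_2(\Z_{(p)})$ such that $B\equiv A\pmod p$ and the components of $C_B$ have degree at most $s$. One can then choose $B$ so that its entries have numerators and denominators of absolute value at most $2c^4s^3$.
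\end{theorem}

\begin{proof}
Suppose that $B$ exists. Choose $z_0$ with $(z_0,P^A)\in H_B$, and put $\xi(h)=(P(h)/P)^A$. The branch $z_0\cdot\xi(h)^{B^{-1}}$ lies on a component of $C_B$. Its translate by $P/z_0$ is congruent to $P(h)$ modulo $h^p$. So some curve of degree at most $s$ has contact at least $p>M$ with $X$ at $P$, and $X$ is nonclassical.

For the converse, we first make a general observation. Let $Y\subset T$ be an irreducible curve with two-dimensional Newton polygon and of degree at most $d$, where $d^2<p$. Let $\omega_1,\omega_2$ be any basis of the $\F_p$-span of the logarithmic differentials of the coordinates. By Remark \ref{facts}(ii), the vectors $v(R)$ span $\F_p^2$. Taking residues, we see that this span does have dimension two, and that $\omega_1,\omega_2$ are linearly independent over the constants. Define
$$\tau=\omega_1/\omega_2,\qquad \lambda=d\tau/\omega_2.$$
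The $\omega_i$ are sections of a line bundle of degree $\chi(Y)\le d^2$, and $\omega_2^2\,d\tau$ and $\omega_2^3$ are sections of its cube. Thus $1\le\deg\tau\le d^2$ and $\deg\lambda\le3d^2$.

Apply this to $C$ and the entries of $\dlog w$. The resulting functions $\tau_C,\lambda_C$ satisfy an irreducible equation $\Phi(\tau_C,\lambda_C)=0$ over $k$, of degree at most $3c^2$ in the first variable and at most $c^2$ in the second.

Assume that $X$ is nonclassical. The cover $X\to C$ is separable and $A\dlog P=\dlog w$, so Lemma \ref{osc} provides a curve $Z$ of degree at most $s$. Apply the observation to $Z$ and the entries of $A\dlog z$. By Lemma \ref{value}, the functions $\tau_Z,\lambda_Z$ lie in $\cO$ and have values $\tau_C,\lambda_C$. Hence $\Phi(\tau_Z,\lambda_Z)$ vanishes to order at least $p$ at $P$. Its degree is at most $6c^2s^2<p$, so it is zero.

We may therefore identify $\Omega(\tau_Z,\lambda_Z)$ with $\Omega(\tau_C,\lambda_C)$, and form a compositum $L$ of $\Omega(Z)$ and $\Omega(C)$ over this field. We have $[L:\Omega(Z)]\le c^2$ and $[L:\Omega(C)]\le s^2$, and $L/\Omega(\tau)$ is separable because its degree is less than $p$. Since $\omega_2=d\tau/\lambda$ and $\omega_1=\tau\omega_2$ on both curves, it follows that $A\dlog z=\dlog w$ in $L$. With the evident notation for the order vectors of $z$ and $w$, this gives
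$$Av_z(R)\equiv v_w(R)\pmod p\qquad\text{for every place }R\text{ of }L.$$
Consider the matrix with four rows whose columns are the nonzero vectors $(v_z(R),v_w(R))$. The entries of $v_z(R)$ and $v_w(R)$ are bounded in absolute value by $sc^2$ and $cs^2$, respectively. The $3\times3$ minors are divisible by $p$ and bounded by $6c^5s^5$, so they vanish. Some $2\times2$ minor of the first two rows is nonzero. It is bounded by $2s^2c^4<p$, so it is prime to $p$.

By Cramer's rule, there is a matrix $B$ over $\Z_{(p)}$, with entries bounded as stated, such that $v_w(R)=Bv_z(R)$ for all $R$. It satisfies $B\equiv A\pmod p$. Thus $z^{mB}/w^m$ is constant for all $m\in\Lambda_B$. As in Step 3 of the proof of Theorem \ref{main}, $Z$ is a translate of a component of $C_B$.
\end{proof}

Combining this with Lemma \ref{standard}, we obtain a test that involves only the exponents.

\begin{cor}
Let $f$ be a polynomial of degree $c$ over $\F_q$ with two-dimensional Newton polygon. Let $X:f(x^n,y^{n'})=0$ be absolutely irreducible of degree greater than $s$, where $p\nmid nn'$ and $p>6c^5s^5$. Then $X$ is classical and Frobenius classical for $\Sigma_s$, unless both $n$ and $n'$ are congruent modulo $p$ to fractions $a/b$ with $|a|,|b|\le2c^4s^3$.
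\end{cor}

\section{Fermat curves}\label{secfermat}

In this section, $\cF$ is the Fermat curve $\alpha x^n+\beta y^n=1$, where
$$\alpha,\beta\in\F_q^*,\qquad p\nmid n,\qquad n>s,\qquad p>3s^2.$$
Fractions $a/b$ are written in lowest terms with $a>0$, and $d(a/b)$ is defined by \eqref{height}.

\begin{theorem}\label{fermat1}
The curve $\cF$ is nonclassical for $\Sigma_s$ if and only if $p\mid bn-a$ for some fraction $a/b$ with $d:=d(a/b)\le s$. This fraction is unique. The orders are those of Corollary \ref{plane}, where $\pi$ is the largest power of $p$ dividing $bn-a$.
\end{theorem}

\begin{proof}
Here $A$ is the scalar matrix $n$. Let $B$ satisfy \eqref{cond} with $\Delta=\Delta_s$. By Lemma \ref{ZB}, the entries of $\delta_BB^{-1}$ are integers of absolute value at most $s$. This matrix is scalar modulo $p>2s$, so it is scalar. Thus $B$ is a scalar $a/b$.

For such a matrix, $\Lambda_B=b\Z^2$ and $\delta_B=a^2$, so $\delta_BB^{-1}f_i=ab\,f_i$. Up to translation, $\Pi_B$ is therefore $\Delta_{ab}$ if $b>0$, and $-\Delta_{a|b|}$ if $b<0$. In both cases $Z_B$ has degree $d(a/b)$. Note that $d(a/b)\le s$ implies $p\nmid ab$. The result now follows from Theorem \ref{main} and Corollary \ref{plane}.
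\end{proof}

\begin{theorem}\label{fermat2}
The curve $\cF$ is Frobenius nonclassical for $\Sigma_s$ if and only if one of the following holds for some fraction $a/b$:
\begin{enumerate}[\rm(i)]
\item $d(a/b)<s$ and $p\mid bn-a$;
\item $b<0$, $2a|b|=s$, $n=\dfrac{a(q-1)}{|b|}$, and $\zeta\alpha+\zeta'\beta=1$ for some $|b|$-th roots of unity $\zeta,\zeta'$;
\item $b>0$, $ab=s$, $n=\dfrac{a(q-1)}{b(p^r-1)}$, and $\alpha^b,\beta^b\in\F_{p^r}$, where $\F_{p^r}$ is a proper subfield of $\F_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem \ref{frob}, with $B=a/b$ and $\Lambda_B=b\Z^2$. The inequality $\mu_1\ge2$ means $d(a/b)<s$, so it remains to consider $d(a/b)=s$.

Condition (ii) of that theorem says that $bn=-a(q-1)$, and that $\alpha^b=u^b$ and $\beta^b=(1-u)^b$ for some $u$. This is (ii) above.

In condition (iii), $U_\sigma$ must be scalar, so $\sigma$ is the identity. The condition then says that $bn(p^r-1)=a(q-1)$ and $\alpha^b,\beta^b\in\F_{p^r}$. In particular, $b>0$. Write $q=p^l$. The integer $(p^r-1)/(p^{\gcd(r,l)}-1)$ divides $a<p$, so $r\mid l$. Also $r\neq l$, because $n>s$. This is (iii) above.

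Conversely, each of (ii) and (iii) implies $p\mid bn-a$, so \eqref{cond} holds and Theorem \ref{frob} applies.
\end{proof}

The fractions with $d(a/b)\le3$ are $1,\ 2,\ 1/2,\ -1,\ 3,\ 1/3$, in agreement with \cite{GV1}, \cite{GV2} and \cite{AB2}. The first new case is that of quartics. For $p\ge53$, the curve $\cF$ is nonclassical for $\Sigma_4$ if and only if $n$ is congruent modulo $p$ to one of these six fractions or to one of $4,\ 1/4,\ -2,\ -1/2$. The last four can give Frobenius nonclassical curves only in the respective degrees
$$\frac{4(q-1)}{p^r-1},\qquad\frac{q-1}{4(p^r-1)},\qquad2(q-1),\qquad\frac{q-1}2.$$

\begin{remark}\label{eleven}
The hypothesis $p>3s^2$ cannot be weakened to $p>M$. Arakelian and Borges \cite[Section 3]{AB2} observed that $\cF$ is nonclassical for $\Sigma_3$ when $p=11$ and $n\equiv-2\pmod{11}$. Here $M=9$, but $d(-2)=4$. We do not claim that the constant $3$ is optimal. For $s=2$ and $s=3$, the results listed after Question 1 cover a few primes below our bound.
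\end{remark}

\subsection{The number of rational points}

For the curves not listed in Theorem \ref{fermat2}, the bound \eqref{SVbound} takes its strongest form.

\begin{cor}
If none of the conditions of Theorem \ref{fermat2} holds, then
$$N_q(\cF)\le\frac{n(n-3)(M-1)}2+\frac{sn(q+M)}M,\qquad M=\frac{s(s+3)}2.$$
\end{cor}

In case (i), Lemma \ref{omit} and Theorem \ref{frob} supply the numbers $\nu_i$ needed in \eqref{SVbound}. In the other two cases the points can be counted directly, which extends the formulas given in \cite[Section 5]{AB2} for $s=3$. Let $N^*$ be the number of points of $\cF$ in $(\F_q^*)^2$.

\begin{cor}
In case {\rm(ii)} of Theorem \ref{fermat2},
$$N^*=(n/a)^2\cdot\#\{(\zeta,\zeta')\mid\zeta^b=\zeta'^b=1,\ \zeta\alpha+\zeta'\beta=1\}.$$
In case {\rm(iii)}, let $e=\gcd(a,p^r-1)$, and choose $b'$ with $bb'\equiv1\pmod a$. Let $N_0$ be the number of solutions of $\alpha^{bb'}x^a+\beta^{bb'}y^a=1$ in $(\F_{p^r}^*)^2$. Then
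$$N^*=(n/a)^2\,(N_0+e^2N_1),\qquad 0\le N_1\le(b-1)(b-2).$$
Here $N_1$ counts the $u\in\F_q\setminus\F_{p^r}$ such that $u/\alpha$ and $(1-u)/\beta$ are $n$-th powers in $\F_q$. Every such $u$ equals $(1-\zeta')/(\zeta-\zeta')$ for two distinct $b$-th roots of unity $\zeta,\zeta'\neq1$.
\end{cor}

\begin{proof}
In case (ii), $|b|$ divides $q-1$, and $x\mapsto x^n$ maps $\F_q^*$ onto the $|b|$-th roots of unity, with fibers of size $n/a$. This gives the first formula.

In case (iii), $n/a$ is an integer and $\gcd(n,q-1)=ne/a$. So the nonzero $n$-th powers form the group of order $b(p^r-1)/e$. The number $N^*$ is $(ne/a)^2$ times the number of $u$ for which $u/\alpha$ and $(1-u)/\beta$ lie in this group.

For $u\in\F_{p^r}^*$, the condition on $u/\alpha$ says that $u^b/\alpha^b$ is an $e$-th power in $\F_{p^r}$. Equivalently, $u/\alpha^{bb'}$ is an $a$-th power in $\F_{p^r}$. The same holds for $1-u$ and $\beta$. Hence $\F_{p^r}$ contributes $N_0/e^2$ values of $u$.

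Any other admissible $u$ satisfies $u^{p^r}=\zeta u$ and $(1-u)^{p^r}=\zeta'(1-u)$, for some $b$-th roots of unity $\zeta,\zeta'\neq1$. Adding these equations gives $\zeta u+\zeta'(1-u)=1$. Thus $\zeta\neq\zeta'$ and $u=(1-\zeta')/(\zeta-\zeta')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} T. Aprigio and J. P. Guardieiro, {\em Minimal value set binomials and Frobenius nonclassical curves}, arXiv:2508.16541.

\bibitem{AGO} T. Aprigio, J. P. Guardieiro and L. Oliveira, {\em Weierstrass semigroups at ramified places of Frobenius nonclassical trinomial curves}, arXiv:2611.39083.

\bibitem{AB1} N. Arakelian and H. Borges, {\em Frobenius nonclassicality with respect to linear systems of curves of arbitrary degree}, Acta Arith. 167 (2015), 43--66.

\bibitem{AB2} N. Arakelian and H. Borges, {\em Frobenius nonclassicality of Fermat curves with respect to cubics}, Israel J. Math. 218 (2017), 273--297.

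\bibitem{AR} N. Arakelian and L. A. M. Rodrigues, {\em Frobenius nonclassicality of generalized Fermat curves with respect to conics}, arXiv:2604.05092.

\bibitem{Be} P. Beelen, {\em A generalization of Baker's theorem}, Finite Fields Appl. 15 (2009), 558--568.

\bibitem{BM} W. D. Brownawell and D. W. Masser, {\em Multiplicity estimates for analytic functions I}, J. Reine Angew. Math. 314 (1980), 200--216.

\bibitem{Fu} W. Fulton, {\em Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{Ga} A. Garcia, {\em The curves $y^n=f(x)$ over finite fields}, Arch. Math. 54 (1990), 36--44.

\bibitem{GV1} A. Garcia and J. F. Voloch, {\em Wronskians and linear independence in fields of prime characteristic}, Manuscripta Math. 59 (1987), 457--469.

\bibitem{GV2} A. Garcia and J. F. Voloch, {\em Fermat curves over finite fields}, J. Number Theory 30 (1988), 345--356.

\bibitem{HV} A. Hefez and J. F. Voloch, {\em Frobenius non classical curves}, Arch. Math. 54 (1990), 263--273.

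\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, {\em Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{Ka} M. M. Kapranov, {\em A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.

\bibitem{Sch} F. K. Schmidt, {\em Die Wronskische Determinante in beliebigen differenzierbaren Funktionenk\"orpern}, Math. Z. 45 (1939), 62--74.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, {\em Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) 52 (1986), 1--19.

\end{thebibliography}

\end{document}
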